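\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{\mathcal O}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ul}{\underline}
\DeclareMathOperator{\diag}{diag}

\title[Quasiperiodic roll waves of the Richard--Gavrilyuk model]{Quasiperiodic roll waves of the Richard--Gavrilyuk model for inclined shallow water flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
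Rodrigues, Yang and Zumbrun conjectured that the Richard--Gavrilyuk model has time-periodic and quasiperiodic solutions in which a roll wave runs over a periodic convective wave. We prove this for smooth convective waves of arbitrary amplitude and identify the threshold, a weighted mean $\bar F$ of the local Froude number. If $\bar F>2$, the convective wave is unstable and carries discontinuous roll waves of every small period. If $\bar F<2$, it may still be unstable, and it then carries roll waves without shocks; if instead it is strongly stable, no such solutions of bounded period bifurcate from it. We also show that, under periodic boundary conditions, perturbations of a stable roll wave with nonconstant bottom enstrophy converge to solutions of this kind, and that such roll waves exist at every Froude number above $2$.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

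In this paper we construct solutions of the Richard--Gavrilyuk model (RG) of inclined shallow water flow \cite{RG1,RG2} in which two periodic waves of different speeds coexist for all time. We call them \emph{two-phase solutions}. They are periodic or quasiperiodic in time, and they are not traveling waves.

For the Saint-Venant equations (SV), the onset of patterns is described by two classical results. Jeffreys \cite{Je} showed that uniform flow is unstable exactly when its Froude number exceeds $2$. Dressler \cite{Dr} showed that in the same range there are periodic traveling waves, the roll waves, and that these always contain shocks. The model (RG) adds two enstrophies to (SV) and reproduces measured roll wave profiles much more accurately. Rodrigues, Yang and Zumbrun \cite{RYZ} observed that its uniform flows belong to an infinite-dimensional family of \emph{convective waves}, along which the velocity is constant while height and bottom enstrophy vary. They determined the spectral stability of the convective waves that have limits at infinity.

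Their method does not apply to periodic convective waves, and for these they left two problems \cite[Sections 5.5, 7.2 and 8]{RYZ}. The first is to find what part the Froude number plays in stability. The second comes from a simulation in which periodic data settled on a roll wave running over a convective wave. They conjectured that (RG) has both time-periodic and quasiperiodic solutions of this kind.

We prove the conjecture, and extend the picture of Jeffreys and Dressler to smooth periodic convective waves of any amplitude. If $\bar h(x)$ is the height of such a wave and $F(x)$ its local Froude number, the relevant quantity is
\[
\bar F=\int F^2\,\bar h^{-1}\,dx\Big/\int F\,\bar h^{-1}\,dx ,
\]
with integrals over one period. Our conclusions are the following; periods in time are measured along particle paths.
\begin{enumerate}
\item If $\bar F>2$, the wave is unstable, and it carries a discontinuous roll wave of every sufficiently small period. Both time-periodic and quasiperiodic solutions arise. No Diophantine or nondegeneracy condition is needed.
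\item If $\bar F<2$, the wave carries no small roll waves of small period, even among bounded weak solutions. If it is also strongly spectrally stable, the same holds in any bounded range of periods.
\item Some waves with $\bar F<2$ are unstable. Each of these carries roll waves \emph{without shocks}, in contrast with Dressler's theorem for (SV).
\item Under periodic boundary conditions, perturbations of a stable roll wave converge exponentially to a two-phase solution as soon as the bottom enstrophy is not constant. The roll wave may have any amplitude, provided it satisfies a spectral hypothesis. We verify this hypothesis for short roll waves at every Froude number above $2$.
\end{enumerate}

The closest earlier work is that of Noble \cite{N1,N2}. Starting from the Burgers approximation of Jin and Katsoulakis \cite{JK}, he constructed small pulsating roll waves of (SV) over a bottom with a small periodic modulation; see also \cite{BM} on the effect of topography. Our leading profile in (1) is likewise a Burgers sawtooth, but the medium is a solution of the unforced equations and need not be close to uniform. Statement (3) is related in spirit to the shock-free sound waves of Temple and Young \cite{TY} for conservative gas dynamics, and to the Hopf theorem of Kmit and Recke \cite{KR} for semilinear hyperbolic systems. Statement (4) rests on a damping estimate. Such estimates were obtained for roll waves, at the linear level and in $H^s$, by Rodrigues and Zumbrun \cite{RZ}, and for noncharacteristic fronts, in $L^\infty$, by B\"arlin \cite{Ba}. We use ideas from both, and from the study of sonic points in \cite{DR}.

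\medskip

Sections \ref{s:rg} and \ref{s:conv} put the equations in Lagrangian form and introduce characteristic variables near a convective wave. Spectral stability is treated in Section \ref{s:spec} (Theorem \ref{t:spec}). Discontinuous roll waves are constructed in Section \ref{s:disc} (Theorem \ref{t:disc}), and the conjecture follows in Corollary \ref{c:conj}. Section \ref{s:smooth} contains statements (2) and (3) (Theorems \ref{t:rigid} and \ref{t:hopf}), and Section \ref{s:attr} contains statement (4) (Theorem \ref{t:attr}). Section \ref{s:open} lists what remains open. The stability of short roll waves is checked in Appendix \ref{a:short}.

\section{The Richard--Gavrilyuk equations}\label{s:rg}

For flow down the slope, the model of \cite{RG1,RYZ} reads
\begin{equation}\label{rg}
\begin{aligned}
h_t+(hU)_x&=0,&\quad (hU)_t+(hU^2+p)_x&=\hat gh-CU^2,\\
(h\varphi)_t+(h\varphi U)_x&=0,&\quad (hE)_t+(hUE+Up)_x&=(\hat gh-C_fU^2)U .
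\end{aligned}
\end{equation}
Here $h$ is the height, $U$ the velocity, $\varphi$ the bottom enstrophy and $\Phi$ the large-scale enstrophy. With $S=\varphi+\Phi$,
\[
p=\tfrac12g'h^2+Sh^3,\quad E=\tfrac12U^2+e,\quad e=\tfrac12(g'h+Sh^2),\quad C=C_f-(C_f-C_t)\Phi/S .
\]
We fix $g',\hat g>0$ and $C_f>C_t>0$. By a \emph{solution} we mean a bounded weak solution with $\Phi\ge0$ and with $h,U,\varphi$ bounded below by positive constants. We write $A\lesssim B$ for an inequality up to a constant independent of the small parameters at hand.

\subsection{Lagrangian form}

The mass coordinate $dy=h\,dx-hU\,dt$ defines a bi-Lipschitz change of variables which preserves weak solutions \cite{Wa}. In these coordinates $\varphi=\varphi(y)$, and with $\tau=1/h$,
\begin{equation}\label{lag}
\tau_t=U_y,\qquad U_t+p_y=G:=\hat g-CU^2\tau,\qquad E_t+(pU)_y=(\hat g-C_fU^2\tau)U .
\end{equation}
We regard $\tau$ and the Lagrangian sound speed $a=(g'h^3+3Sh^4)^{1/2}$ as functions of $(p,S)$. Then $\tau_p=-a^{-2}$ and $a_p>0$. Since $de=-p\,d\tau+\frac12h^2dS$, system \eqref{lag} is equivalent for Lipschitz solutions to
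\begin{equation}\label{smooth}
p_y+U_t=G,\qquad U_y+a^{-2}p_t=-\tau_S\,\nu\Phi,\qquad \Phi_t=-\nu\Phi,
\end{equation}
where $\nu=2(C_f-C_t)U^3\tau^3/S>0$.

Consider a jump with speed $dy/dt=m>0$ between a left state $L$ and a right state $R$. Set $[f]=f_L-f_R$ and $\{f\}=\frac12(f_L+f_R)$. The Rankine--Hugoniot conditions are
\begin{equation}\label{rh}
m[\tau]+[U]=0,\qquad m[U]=[p],\qquad [e]+\{p\}[\tau]=0 .
\end{equation}
The jump is an \emph{admissible shock} if $a_R<m<a_L$ and $[\Phi]>0$. The last condition in \eqref{rh} can be written $h_L^3(2h_R-h_L)[\Phi]=\big(\frac12g'+S_R(h_L+h_R)\big)[h]^3$, and the first two give $m^{-2}=-[\tau]/[p]$ and $[U]=[p]/m$. For nearby states, \eqref{rh} is therefore equivalent to
\begin{equation}\label{weak}
[\Phi]=\chi_1[p]^3,\qquad \frac1m=\frac1{a(\{p\},S_R)}+\chi_2[p]^2,\qquad [U]=\int_{p_R}^{p_L}\frac{dp}{a(p,S_R)}+\chi_3[p]^3 ,
\end{equation}
where the $\chi_i$ are smooth functions of $(p_L,p_R,S_R)$ and $\chi_1>0$.

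\subsection{Two-phase solutions}

\begin{definition}
A solution of \eqref{rg} is a \emph{two-phase solution} if the translations of the $(t,x)$-plane that preserve it form a discrete group of rank two.
\end{definition}

Such a solution is not a traveling wave. For a function periodic in $t$, we denote by $\av{f}$ its time average, and we set $\tilde f=f-\av f$.

\begin{lemma}\label{l:euler}
Let a solution of \eqref{lag} be invariant under the translations of $(t,y)$ by $(T,0)$ and $(t_*,\ell)$, where $T,t_*,\ell>0$. Assume that neither $\varphi$ nor $U$ is constant. Set
\[
c=\av U,\qquad X=\int_0^\ell\av\tau\,dy,\qquad c_r=c+X/t_* .
\]
Then the corresponding solution of \eqref{rg} is a two-phase solution $\mathcal W(x-ct,x-c_rt)$, with $\mathcal W$ periodic in each argument. It is periodic in $x$ if and only if $t_*/T$ is rational. It is periodic in $t$ if and only if $c_rt_*/(cT)$ is rational, and is quasiperiodic with two frequencies otherwise.
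\end{lemma}

\begin{proof}
By the first equation of \eqref{lag}, $c$ does not depend on $y$. The position $x(t,y)$ has gradient $(U,\tau)$, so each of the two translations changes it by a constant. Averaging in $t$ identifies these constants as $cT$ and $ct_*+X$. Thus the Eulerian solution is invariant under the lattice generated by $(T,cT)$ and $(t_*,c_rt_*)$, which gives the stated form.

The full symmetry group is closed. If it were not discrete, it would contain a line, and the solution would depend on $t$ alone or on $x-c't$ alone. In the first case $\varphi$ is constant. In the second case $h(U-c')$ and $h(U-c')\varphi$ are constant, so $U$ or $\varphi$ is. Hence the group is discrete and contains the lattice with finite index. It contains a nonzero vector of a coordinate axis exactly when the lattice does.
\end{proof}

\section{Convective waves}\label{s:conv}

\subsection{Profiles and Froude numbers}

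A convective wave is a stationary solution of \eqref{lag} with $U\equiv c>0$ and $\Phi\equiv0$. We mark its components with bars. In the comoving Eulerian variable, still denoted $x$, the profile equation is
\begin{equation}\label{profile}
\bar p_x=\hat g\,(\bar h-h_0),\qquad h_0=C_fc^2/\hat g .
\end{equation}
We always assume that $\bar h$ and $\bar\varphi$ have bounded derivatives of all orders. Any smooth positive periodic $\bar h$ of mean $h_0$ gives a periodic wave, once the constant of integration in \eqref{profile} is large enough to make $\bar\varphi$ positive.

Define the bulk modulus, the local Froude number and the acoustic travel time by
\[
K=\frac{\bar a^2}{\bar h}=3\bar p-\frac12g'\bar h^2,\qquad F=\frac{c\bar h}{\bar a}=c\sqrt{\frac{\bar h}K},\qquad dz=\frac{dy}{\bar a}=\frac Fc\,dx ,
\]
and set
\[
\sigma=\frac{C_fc}{\bar h},\qquad \alpha=\sigma\Big(\frac F2-1\Big),\qquad \beta=\sigma\Big(\frac F2+1\Big),\qquad d=\frac{\bar a_z}{2\bar a}.
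\]
For a periodic wave, of period $\bar X$ in $x$ and $Z$ in $z$, the \emph{mean Froude number} of the introduction is
\begin{equation}\label{meanF}
\bar F=\int_0^Z\sigma F\,dz\Big/\int_0^Z\sigma\,dz .
\end{equation}
Thus $\int_0^Z\alpha\,dz$ has the sign of $\bar F-2$.

\begin{remark}\label{r:shift}
Adding a constant $\mathsf p\ge0$ to $\bar p$, with $\bar h$ and $c$ fixed, gives another periodic convective wave, in which $K$ is replaced by $K+3\mathsf p$. Its period $Z$ is strictly decreasing in $\mathsf p$. Its mean Froude number is analytic in $\mathsf p$ and tends to $0$ as $\mathsf p\to\infty$.
\end{remark}

\subsection{Characteristic variables}

We use $z$ as the evolution variable. Take $\varphi=\bar\varphi$ and set
\[
\Lambda(z,p,\Phi)=\int_{\bar p(z)}^p\frac{dp'}{a(p',\bar\varphi(z)+\Phi)},\qquad D_\pm=\partial_z\pm\frac{\bar a}a\,\partial_t .
\]
Let $E_1,E_2$ be the differences between the two sides of the first two equations of \eqref{smooth}. Then
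\begin{equation}\label{resid}
\bar a\Big(\frac{E_1}a\pm E_2\Big)=D_\pm(\Lambda\pm U)-\Lambda_z-\Lambda_\Phi D_\pm\Phi-\bar a\Big(\frac Ga\mp\tau_S\nu\Phi\Big).
\end{equation}
Near the wave we replace $(p,U)$ by
\[
u=(r,q)=\bar a^{1/2}\big(\Lambda+(U-c),\ \Lambda-(U-c)\big).
\]
After multiplication of \eqref{resid} by $\bar a^{1/2}$, the equations $E_1=E_2=0$ become
\begin{equation}\label{char}
\begin{pmatrix}D_+r\\ D_-q\end{pmatrix}=Mu+\mathcal G(z,u,\Phi)+\psi\begin{pmatrix}D_+\Phi\\ D_-\Phi\end{pmatrix},\qquad M=\begin{pmatrix}\alpha&\beta-d\\ \alpha-d&\beta\end{pmatrix},
\end{equation}
with smooth functions $\mathcal G=O(|u|^2+|\Phi|)$ and $\psi=\bar a^{1/2}\Lambda_\Phi=O(|u|)$.

To compute $M$, linearize \eqref{smooth} with $\Phi=0$ in $P=p-\bar p$ and $V=U-c$:
\begin{equation}\label{linPV}
P_y+V_t=-2\sigma V+C_fc^2\bar a^{-2}P,\qquad V_y+\bar a^{-2}P_t=0 .
\end{equation}
To first order,
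\begin{equation}\label{linu}
u=\big(\bar a^{-1/2}P+\bar a^{1/2}V,\ \bar a^{-1/2}P-\bar a^{1/2}V\big).
\end{equation}
Since $C_fc^2/\bar a=\sigma F$, system \eqref{linPV} is $u_z+Ju_t=Mu$ with $J=\diag(1,-1)$.

The time average of \eqref{char} has a neutral direction, which corresponds to a change of $c$. The next lemma lets us discard it.

\begin{lemma}\label{l:mass}
Let $(u,\Phi)$ be periodic in $t$ and piecewise Lipschitz, with \eqref{rh} at its jumps. Suppose that $\av r=\av q$ and that, away from the jumps, $\Phi_t=-\nu\Phi$, the second equation of \eqref{char} holds, and the first holds up to a function of $z$ alone. Then $(u,\Phi)$ solves \eqref{lag}.
\end{lemma}

\begin{proof}
By \eqref{resid}, $E_1/a=E_2$ is a function of $z$ alone. By \eqref{rh} and the equation for $\Phi$, $U_y-\tau_t=E_2$ in distributions. The condition $\av r=\av q$ means $\av U=c$, so averaging in time gives $E_2=0$.
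\end{proof}

\section{Spectral stability of periodic convective waves}\label{s:spec}

\subsection{Eigenvalue equations}

The reduction of the linearized problem in \cite[Sections 5.1--5.2]{RYZ} does not use the behavior of the profile at infinity. Together with Floquet theory, it shows that a number $\lambda\ne0$ with $\Re\lambda\ge0$ belongs to the spectrum of a periodic wave on the line if and only if
\begin{equation}\label{scalar}
(KV_x)_x-C_fc^2V_x=(\bar h\lambda^2+2C_fc\lambda)V
\end{equation}
has a nonzero bounded solution. By \eqref{linPV}, this equation is equivalent to
\begin{equation}\label{ode}
u_z=(M-\lambda J)u .
\end{equation}
As in \cite{RYZ}, the wave is \emph{spectrally stable} if there is no spectrum in $\Re\lambda>0$, and \emph{strongly} so if the only spectrum in $\Re\lambda\ge0$ is $0$.

The product of the two Floquet multipliers of \eqref{ode} is $e^{I}$, where $I=\int_0^Z\sigma F>0$. Solutions satisfy
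\begin{equation}\label{flux}
(u^*Ju)_z=\sigma F\,u^*Ju-2\sigma|r-q|^2-2\Re\lambda\,|u|^2
\end{equation}
and $(r-q)_z=d\,(r-q)-\lambda(r+q)$. At $\lambda=0$ the second identity shows that the multipliers are $1$ and $e^I$. For $\Re\lambda\ge0$ and $\lambda\neq0$, no multiplier has modulus $e^{I/2}$. Otherwise $e^{-\int_0^z\sigma F}u^*Ju$ would be periodic and nonincreasing for the corresponding solution, which forces $r=q$ and then $u=0$.

Hence on $\Re\lambda\ge0$ one multiplier has modulus greater than $e^{I/2}>1$, and the other, $\mu(\lambda)$, is simple and analytic. The nonzero spectrum in this half-plane is given by $|\mu|=1$. We call the even analytic function
\[
\gamma(\omega)=\log|\mu(i\omega)|,\qquad\omega\in\R,
\]
the \emph{gain} of the wave.

\subsection{Stability criteria}

\begin{theorem}\label{t:spec}
Consider periodic convective waves.
\begin{enumerate}
\item A wave is spectrally stable if and only if $\gamma\le0$, and strongly spectrally stable if and only if $\gamma<0$ on $\R\setminus\{0\}$. Moreover $\gamma(\omega)\to\int_0^Z\alpha$ as $\omega\to\infty$. In particular, every wave with $\bar F>2$ is unstable.
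\item If $c^2\max\bar h<4\min K$, then $\bar F<2$ and the wave is strongly spectrally stable.
\item If $\hat g>4C_fg'$, there are unstable waves with $\bar F<2$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) For large $|\lambda|$, a periodic change of variables within $O(|\lambda|^{-1})$ of the identity reduces the matrix of \eqref{ode} to $\diag(\alpha-\lambda,\beta+\lambda)+O(|\lambda|^{-1})$. For $\Re\lambda\ge0$ its monodromy matrix is
\[
e^{\lambda Z}\Big(\diag\big(e^{\int\alpha-2\lambda Z},\,e^{\int\beta}\big)+O(|\lambda|^{-1})\Big).
\]
Since $\alpha<\beta$, this determines the large multiplier, and so $\mu=e^{-\lambda Z+\int\alpha}(1+O(|\lambda|^{-1}))$. This gives the limit of $\gamma$, and shows that $\log|\mu|+Z\Re\lambda$ is a bounded harmonic function. If $\gamma\le0$, the maximum principle gives $|\mu|<1$ on $\Re\lambda>0$. If $\gamma(\omega)>0$, then $|\mu|$ takes the value $1$ on the half-line $i\omega+(0,\infty)$.

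(2) We have $F<2$ everywhere, so $\bar F<2$. Suppose $\Re\lambda\ge0$, and let $V$ be a Floquet solution of \eqref{scalar} with $|V|$ periodic and $\int|V|^2=1$, integrals being over a period in $x$. Multiply \eqref{scalar} by the conjugate $V^*$ and integrate. The integral of $V_xV^*$ is imaginary. The imaginary and real parts give
\[
(\Im\lambda)^2\le\frac{c^2}4\int|V_x|^2,\qquad \int K|V_x|^2+2C_fc\,\Re\lambda\le(\Im\lambda)^2\max\bar h .
\]
The hypothesis forces $V_x=0$ and $\lambda=0$.

(3) We first expand $\gamma$ at $0$. Put $k_0=C_fc^2$. For small $\lambda$, let $V$ be the Floquet solution close to $1$. The periodic function $Y=KV_x/V$ satisfies
\[
Y_x+\frac{Y^2-k_0Y}K=\bar h\lambda^2+\frac{2k_0}c\lambda,\qquad \log\mu=\int\frac YK .
\]
Thus $Y=-2\lambda Q/c+O(\lambda^2)$, where $Q$ is the periodic solution of $Q_x=k_0(Q/K-1)$. Integrating the equation for $Y$ and using $\int Q^2/K=\int Q$, we find
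\[
k_0\gamma(\omega)=\omega^2\int\big(\bar h-4Q/c^2\big)+O(\omega^3).
\]
So the wave is unstable if $F_0:=c\,(\int\bar h/\int Q)^{1/2}>2$.

Now take $\bar h=h_0(1+\delta\cos(2\pi x/\bar X))$ and $\bar p(0)=p_0$, so that $\bar p=p_0+O(\bar X)$. Write $\mathsf E$ for the average in $x$. The function $Q$ lies between the extreme values of $K$, so $Q_x$ is bounded, and $\mathsf E(Q/K)=1$. Hence $Q=1/\mathsf E(K^{-1})+O(\bar X)$ as $\bar X\to0$. Since $\bar F=c\,\mathsf E(K^{-1})/\mathsf E((\bar hK)^{-1/2})$, a Taylor expansion gives
\begin{align*}
\frac{F_0}{\bar F}&=\mathsf E\bigg(\Big(\frac{h_0}{\bar h}\Big)^{1/2}\Big(\frac{K^{-1}}{\mathsf E(K^{-1})}\Big)^{1/2}\bigg)+O(\bar X)\\
&=1+\frac{\delta^2}{16}(1-n)(3+n)+O(\delta^3+\bar X),\qquad n=\frac{g'h_0^2}{3p_0-\frac12g'h_0^2}.
\end{align*}
Let $p_*$ be the value of $p_0$ at which the uniform flow has $F=2$. There $n=4C_fg'/\hat g<1$, which also says that $\bar\varphi>0$. Fix a small interval around $p_*$, then $\delta$ small, then $\bar X$ small. On this interval $F_0>\bar F$, and $F_0+\bar F-4$ changes sign. Where it vanishes, $\bar F<2<F_0$.
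\end{proof}

\begin{remark}
These criteria separate the two periodic simulations in \cite[Figures 9 and 10]{RYZ}. In both, $h_0=1$ and $1\le\varphi\le3$. By \eqref{profile}, $\bar h=1$ at the extrema of $\bar p$, so any periodic convective wave with these data has $1\le\bar p-g'/2\le3$. For the parameters of Figure 9 this gives $c^2\max\bar h/\min K<0.35$, hence stability; the computed solution tends to a convective wave. For those of Figure 10 it gives $\bar h>0.87$, $K<18.8$ and $F^2>4.6$, hence instability; the computed solution develops a roll wave.
\end{remark}

\section{Discontinuous roll waves over a convective wave}\label{s:disc}

The construction in this section does not use periodicity. We call a convective wave \emph{supercritical} if $\inf_z\int_z^{z+Z}\alpha>0$ for some $Z>0$. For a periodic wave this means $\bar F>2$. Set $\Gamma=\frac12\bar a^{-1/2}a_p(\bar p,\bar\varphi)>0$. For a supercritical wave, the formula
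\[
\frac1{w(z)}=\int_{-\infty}^z\Gamma(z')\,e^{-\int_{z'}^z\alpha}\,dz'
\]
defines a solution of
\begin{equation}\label{riccati}
w'=\alpha w-\Gamma w^2
\end{equation}
which is bounded with all its derivatives and has a positive lower bound.

\begin{theorem}\label{t:disc}
Fix a supercritical convective wave and $k\ge2$. For every sufficiently small $\eps>0$, system \eqref{lag} with $\varphi=\bar\varphi$ has a solution on $\R^2$ which is $\eps$-periodic in $t$, satisfies $\av U=c$, and is of class $W^{k,\infty}$ between admissible shocks located on the curves $t\in s(z)+\eps\Z$. With $\theta=(t-s(z))/\eps\in(0,1)$,
\begin{align*}
p&=\bar p+\tfrac12\eps\,\bar a^{1/2}w\,(\tfrac12-\theta)+O(\eps^2),& 0<\Phi&=O(\eps^2),\\
U&=c+\tfrac12\eps\,\bar a^{-1/2}w\,(\tfrac12-\theta)+O(\eps^2),& s'&=1+O(\eps^2),
\end{align*}
in $W^{k,\infty}$ as functions of $(z,\theta)$. These functions have every period in $z$ that the convective wave has.
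\end{theorem}

\subsection{Reduction to a strip}

We work on $\Sigma=\R\times[0,1]$ with coordinates $(z,\theta)$, and write $\|\cdot\|_j$ for the norm of $W^{j,\infty}$. The left state of a shock is the trace at $\theta=0$, and the right state is the trace at $\theta=1$. We replace $(u,\Phi)$ by $(\eps u,\eps^2\phi)$. The symbol $\cO$ denotes maps of $u$ which, on bounded subsets of $W^{k,\infty}$ and uniformly for small $\eps$, are bounded in $W^{k,\infty}$ and Lipschitz for the norm $\|\cdot\|_1$. This class is preserved by smooth functions, traces and integration in $\theta$. By Taylor's formula,
\[
p=\bar p+\tfrac12\eps\bar a^{1/2}(r+q)+\eps^2\cO,\qquad \bar a/a=1-\eps\Gamma(r+q)+\eps^2\cO
\]
whenever $\phi=\cO$.

We first eliminate $\phi$ and the shock curve. The equation $\Phi_t=-\nu\Phi$ and the first relation in \eqref{weak} are together equivalent to
\[
\phi(z,\theta)=\frac{\eps\,\exp(-\eps\int_0^\theta\nu)}{1-\exp(-\eps\av\nu)}\ \chi_1\Big(\frac{[p]}\eps\Big)^3 .
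\]
The right side depends on $\phi$ only through terms of order $\eps$. By the contraction principle,
\begin{equation}\label{phi}
\phi=\frac{\bar\chi_1\bar a^{3/2}}{8\bar\nu}\,[r+q]^3+\eps\cO .
\end{equation}
The second relation in \eqref{weak} defines $s'=\bar a/m=1-\eps\Gamma\{r+q\}+\eps^2\cO$. In the new coordinates $D_\pm=\partial_z+\eps^{-1}(\pm\bar a/a-s')\partial_\theta$, that is,
\begin{equation}\label{D}
\begin{aligned}
D_+&=\partial_z+b\,\partial_\theta,&\qquad b&=\Gamma\big(\{r+q\}-r-q\big)+\eps\cO,\\
D_-&=\partial_z-\eps^{-1}B\,\partial_\theta,& B&=2+\eps\cO .
\end{aligned}
\end{equation}
The third relation in \eqref{weak} says that $[\Lambda-U]=\Lambda(z,p_L,\Phi_L)-\Lambda(z,p_L,\Phi_R)-\chi_3[p]^3$, and the right side is $\eps^3\cO$. Write $\equiv$ for equality up to a function of $z$ alone. By Lemma \ref{l:mass}, it remains to solve
\begin{equation}\label{strip}
\begin{aligned}
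D_+r&\equiv\alpha r+(\beta-d)q+\eps\cO+\eps\psi D_+\phi,&\qquad\av r&=\av q,\\
D_-q&=(\alpha-d)r+\beta q+\eps\cO+\eps\psi D_-\phi,& [q]&=\eps^2\cO,
\end{aligned}
\end{equation}
where now $\psi=\eps\cO$.

Put $r=r_0+v_+$ and $q=\eps q_1+v_-$, with
\[
r_0=w\,(\tfrac12-\theta),\qquad q_1=-\tfrac14(\alpha-d)\,w\,\big(\theta(1-\theta)-\tfrac16\big),\qquad b_0=\Gamma w\,(\theta-\tfrac12).
\]
By \eqref{riccati}, $(\partial_z+b_0\partial_\theta)r_0=\alpha r_0$. Also $-2\partial_\theta q_1=(\alpha-d)r_0$ and $[q_1]=\av{q_1}=\av{r_0}=0$. Finally $(b-b_0)\partial_\theta r_0\equiv\Gamma w(v_++v_-)+\eps\cO$. With $n_+=\beta-d-\Gamma w$ and $n_-=\alpha-d$, system \eqref{strip} therefore becomes
\begin{equation}\label{lin}
\begin{aligned}
D_+v_+&\equiv(w'/w)v_++n_+v_-+f_++\eps\psi D_+\phi,&\qquad\av{v_+}&=\av{v_-},\\
D_-v_-&=n_-v_++\beta v_-+f_-+\eps\psi D_-\phi,& [v_-]&=\eps f_0,
\end{aligned}
\end{equation}
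where $f=(f_+,f_-,f_0)=\eps\cO$.

\subsection{The linear problem}

The terms $\psi D_\pm\phi$ seem to cost a derivative. They do not, because in each equation $\phi$ is differentiated along the characteristic of that equation. A device of the same kind is used for the entropy in \cite{YZ}.

\begin{lemma}\label{l:lin}
There is $\delta>0$ with the following property. Let $\eps$ be small, let $b,B$ be given with $\|b-b_0\|_k+\|B-2\|_k\le\delta$, and let $1\le j\le k$. For any $f,\psi,\phi\in W^{j,\infty}$, problem \eqref{lin} has a unique solution $v=(v_+,v_-)$ in $W^{1,\infty}$, and
\[
\|v\|_j\lesssim\|f\|_j+\|\psi\|_j\|\phi\|_j .
\]
\end{lemma}

\begin{proof}
For existence and bounds we may take the coefficients and data smooth, and then pass to a weak-$*$ limit. The integral formulas below can be differentiated as many times as needed, because each differentiated equation keeps a positive damping rate.

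\emph{Step 1: the forward field.} Consider $D_+v\equiv f+\psi D_+\phi$ with $\av v=0$. In terms of $\zeta=v_\theta-\psi\phi_\theta$ it is equivalent to
\[
\zeta_z+(b\zeta)_\theta=f_\theta+\psi_\theta\phi_z-\psi_z\phi_\theta .
\]
For small $\delta$ we have $b(z,0)<0<b(z,1)$ and $\inf b_\theta>0$. So characteristics stay in $\Sigma$ as $z$ decreases, and integration from $z=-\infty$ gives the unique bounded solution $\zeta$. The derivative $\partial_\theta^i\zeta$ solves an equation of the same type with damping rate $(i+1)b_\theta$, and derivatives in $z$ are read from the equation. This bounds $\zeta$ in $W^{j-1,\infty}$. Since $v_z$ is the mean-free part of $f+\psi D_+\phi-bv_\theta$, we obtain
\begin{equation}\label{plus}
\|v\|_j\lesssim\|f_\theta\|_{j-1}+\|\psi\|_j\|\phi\|_j .
\end{equation}
An extra term $(w'/w)v$ on the right is removed by dividing $v$ by $w$.

\emph{Step 2: the backward field.} Consider $D_-v=\beta v+f+\eps\psi D_-\phi$ with $[v]=\eps f_0$. Characteristics cross $\Sigma$ over a $z$-interval of length between $\eps/3$ and $\eps$, and we continue them by identifying $\theta=0$ with $\theta=1$. Since $\inf\beta>0$, integration from $z=+\infty$ gives the unique bounded solution. The jumps contribute a geometric series with ratio at most $e^{-\eps\inf\beta/3}$, and $\eps D_-$ has bounded coefficients. Thus $\|v\|_0\lesssim\|f\|_0+\|f_0\|_0+\|\psi\|_0\|\phi\|_1$.

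Divide the equation by $B$ and differentiate in $z$. For $\zeta=v_z-\eps\psi\phi_z$ this gives
\begin{align*}
D_-\zeta&=\Big(\beta+\frac{B_z}B\Big)\zeta+B\Big(\Big(\frac\beta B\Big)_zv+\Big(\frac fB\Big)_z+\psi_\theta\phi_z-\psi_z\phi_\theta\Big)+\eps\beta\psi\phi_z,\\
[\zeta]&=\eps\big(f_0'-[\psi\phi_z]\big).
\end{align*}
This problem has the same form as before, and only first derivatives of the data appear in it. Each further derivative in $z$ adds $B_z/B=O(\delta)$ to the damping rate, which stays positive. We thus bound $\partial_z^iv$ for $i\le j$. The other derivatives follow from $v_\theta=\eps B^{-1}(v_z-\beta v-f-\eps\psi D_-\phi)$, and
\begin{equation}\label{minus}
\|v\|_j+\eps^{-1}\|v_\theta\|_{j-1}\lesssim\|f\|_j+\|f_0\|_j+\|\psi\|_j\|\phi\|_j .
\end{equation}

\emph{Step 3: coupling.} Write $v_+=v_1+\av{v_-}$ and $v_-=v_2+v_3(z)$, where
\begin{align*}
D_+v_1&\equiv(w'/w)v_1+n_+v_2+f_++\eps\psi D_+\phi,&\av{v_1}&=0,\\
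D_-v_2&=n_-v_1+\beta v_2+f_-+\eps\psi D_-\phi,&[v_2]&=\eps f_0,\\
v_3'&=(\beta+n_-)v_3+n_-\av{v_2}.
\end{align*}
This system is equivalent to \eqref{lin}; given $v$, one recovers $v_3$ as the bounded solution of $v_3'=\beta v_3+n_-\av{v_-}$. By \eqref{minus} and \eqref{plus}, the linear part of the loop $v_1\mapsto v_2\mapsto v_1$ has norm $O(\eps)$ on $W^{j,\infty}$. So the first two equations have a unique solution, with the required bound. Since $\beta+n_-=\sigma F-\frac12(\log\bar a)_z$ and $\inf\sigma F>0$, the third has a unique bounded solution, obtained by integrating from $+\infty$.
\end{proof}

\subsection{Existence}

\begin{proof}[Proof of Theorem \ref{t:disc}]
Fix $\delta'>0$ so small that, for $\|v\|_k\le\delta'$ and small $\eps$, the coefficients \eqref{D} satisfy the hypothesis of Lemma \ref{l:lin}. This ball is complete for the norm $\|\cdot\|_1$. For $v$ in the ball, let $\mathcal Sv$ be the solution of \eqref{lin} with $b,B,f,\psi,\phi$ evaluated at $v$. Since $f$ and $\psi$ are $\eps\cO$, we have $\|\mathcal Sv\|_k\lesssim\eps$.

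Let $\hat v$ be a second element of the ball, and mark with hats the quantities evaluated there. The difference $\mathcal Sv-\mathcal S\hat v$ solves \eqref{lin} with coefficients $b,B,\psi$ and with $\phi-\hat\phi$ in place of $\phi$. Its jump datum is $f_0-\hat f_0$, and its sources are
\[
f_\pm-\hat f_\pm+(\hat D_\pm-D_\pm)(\mathcal S\hat v)_\pm+\eps(\psi D_\pm-\hat\psi\hat D_\pm)\hat\phi .
\]
By \eqref{D}, the coefficients of $\hat D_\pm-D_\pm$ are $O(\|v-\hat v\|_1)$ in $W^{1,\infty}$. Also $\|\mathcal S\hat v\|_2\lesssim\eps$ and $\|\hat\phi\|_2\lesssim1$. Lemma \ref{l:lin} with $j=1$ gives $\|\mathcal Sv-\mathcal S\hat v\|_1\lesssim\eps\|v-\hat v\|_1$. Hence $\mathcal S$ has a unique fixed point in the ball, and it satisfies $\|v\|_k\lesssim\eps$.

By Lemma \ref{l:mass} we obtain a solution of \eqref{lag}, with the stated expansions. Since $[r+q]=w+O(\eps)$, \eqref{phi} and \eqref{weak} give $\Phi>0$ and $[\Phi]>0$. The inequalities $b(z,0)<0<b(z,1)$ say that $a_R<m<a_L$. The last assertion follows from uniqueness.
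\end{proof}

\begin{corollary}\label{c:conj}
Consider a periodic convective wave with $\bar F>2$ and $\bar\varphi$ not constant.
\begin{enumerate}
\item The solutions of Theorem \ref{t:disc} are two-phase solutions. There are arbitrarily small $\eps$ for which they are periodic in $t$ at fixed $x$, and arbitrarily small $\eps$ for which they are quasiperiodic and not periodic.
\item Both types also occur among two-phase solutions that are periodic in $x$ and, in Lagrangian coordinates, arbitrarily close to the wave.
\end{enumerate}
\end{corollary}

\begin{proof}
Lemma \ref{l:euler} applies with $T=\eps$, $t_*=s(Z)-s(0)=Z+O(\eps^2)$ and $X=\bar X+O(\eps)$. The construction is uniform over the waves of Remark \ref{r:shift} with $0\le\mathsf p\le\mathsf p_1$, if $\mathsf p_1$ is small. By uniqueness of the fixed point and the Arzel\`a--Ascoli theorem, $t_*$ and $X$ are continuous in $(\eps,\mathsf p)$. The ratio $c_rt_*/(c\eps)$ tends to infinity as $\eps\to0$, which proves (1).

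For (2), note that $c_r/c=1+\bar X/(cZ(\mathsf p))+O(\eps)$, and that the leading term is strictly increasing in $\mathsf p$. Let $R$ lie strictly between its values at $0$ and $\mathsf p_1$, and let $N$ be a large integer. On the rectangle $Z(\mathsf p_1)/(2N)\le\eps\le2Z(0)/N$, $0\le\mathsf p\le\mathsf p_1$, the function $t_*/\eps-N$ has opposite signs on one pair of opposite sides, and $c_r/c-R$ has opposite signs on the other pair. By the Poincar\'e--Miranda theorem they have a common zero. The corresponding solution is periodic in $x$, and it is periodic in $t$ exactly when $R$ is rational.
\end{proof}

\begin{remark}
No small divisors appear because every component of \eqref{lin} is damped in one direction of $z$. For the same reason Theorem \ref{t:disc} covers aperiodic profiles, including the asymptotically constant waves of \cite{RYZ} whose two limiting Froude numbers exceed $2$.
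\end{remark}

\section{Smooth roll waves over a convective wave}\label{s:smooth}

In this section the convective wave is periodic and $\bar F<2$. By Theorem \ref{t:spec}, the gain is negative at infinity, so it has finitely many zeros. We write $\|f\|=\av{|f|^2}^{1/2}$.

\subsection{A symmetrizer}

\begin{lemma}\label{l:sym}
Let $\varpi>0$ solve $\varpi'=\sigma(\bar F-F)\varpi$; it is periodic by \eqref{meanF}. Let $\Omega\subset\R$ be a closed set on which $\gamma$ does not vanish. There are $\eta>0$ and smooth $Z$-periodic Hermitian matrices $H_\omega(z)$, $\omega\in\Omega$, such that $|H_\omega-\varpi J|\lesssim|\omega|^{-1}$ and
\begin{equation}\label{sym}
H_\omega'+H_\omega(M-i\omega J)+(M-i\omega J)^*H_\omega\le-\eta .
\end{equation}
\end{lemma}

\begin{proof}
For large $|\omega|$ take
\[
H_\omega=\varpi\begin{pmatrix}1&i\sigma/\omega\\-i\sigma/\omega&-1\end{pmatrix}.
\]
The left side of \eqref{sym} is then $-\varpi\sigma\diag(2-\bar F,2+\bar F)+O(|\omega|^{-1})$. The remaining frequencies form a compact set, which excludes $0$ because $\gamma(0)=0$. At each of them \eqref{ode} has no multiplier on the unit circle, so Floquet's theorem and Lyapunov's lemma provide $H_\omega$. The same matrix serves for nearby frequencies, and we conclude by compactness.
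\end{proof}

\subsection{Nonexistence}

\begin{theorem}\label{t:rigid}
Assume $\bar F<2$. Let $T_0>0$ be such that $\gamma<0$ on $[2\pi/T_0,\infty)$; every small $T_0$ qualifies, and every $T_0$ does if the wave is strongly spectrally stable. There is $\delta>0$ with the following property. If a solution of \eqref{lag} has period $T\le T_0$ in $t$, and $(h,U,\Phi,\varphi)$ is within $\delta$ of the convective wave in $L^\infty$, then the solution is stationary, $U$ is constant and $\Phi\equiv0$.
\end{theorem}

\begin{proof}
In this proof $u$ is defined by the linear formula \eqref{linu}. The first two equations of \eqref{lag} read, in distributions,
\[
u_z+Ju_t=Mu+N_1+\partial_tN_2 .
\]
The $N_i$ are smooth functions of $(z,u,\Phi,\varphi)$ whose derivatives in $u$ are $O(\delta)$. Their values at $(z,\av u,0,\varphi)$ do not depend on $t$, and $0\le\Phi\le\delta$. Hence
\[
\|\tilde N_i\|\lesssim\mathcal Z:=\delta\|\tilde u\|+(\delta\av\Phi)^{1/2}.
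\]
Let $\hat u_j$ be the Fourier coefficient of frequency $\omega_j=2\pi j/T$. Apply Lemma \ref{l:sym} to $\Omega=\{|\omega|\ge2\pi/T_0\}$ and set
\[
\mathcal Q(z)=\sum_{j\ne0}\hat u_j^*H_{\omega_j}\hat u_j=\varpi\av{\tilde u\cdot J\tilde u}+\sum_{j\ne0}\hat u_j^*(H_{\omega_j}-\varpi J)\hat u_j .
\]
Since $|H_\omega-\varpi J|\lesssim|\omega|^{-1}$, the last sum is Lipschitz in $z$ and can be differentiated term by term. The $N_i$ contribute $O(\mathcal Z\|\tilde u\|)$ to its derivative.

For the first term we use the energy balance. We have $\av{\tilde u\cdot J\tilde u}=4(\av{pU}-\av p\av U)$. Averaging the three equations of \eqref{lag} in time shows that $\av U$ is constant and
\[
\big(\av{pU}-\av p\av U\big)_y=\big\langle(\hat g-C_fU^2\tau)\tilde U\big\rangle-(C_f-C_t)\av U\big\langle U^2\tau\Phi/S\big\rangle .
\]
We expand the first term on the right as in \eqref{linPV} and compare with \eqref{flux}. This gives
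\[
\av{\tilde u\cdot J\tilde u}_z\le2\av{\tilde u\cdot JM\tilde u}-\eta_1\av\Phi+O(\mathcal Z\|\tilde u\|)
\]
for some $\eta_1>0$. Adding the two contributions and using \eqref{sym}, we get for small $\delta$
\[
\mathcal Q'\le-\eta_2\big(\|\tilde u\|^2+\av\Phi\big)\le-\eta_3|\mathcal Q|,\qquad\eta_2,\eta_3>0 .
\]
A positive value of $\mathcal Q$ would grow exponentially as $z\to-\infty$, and a negative value as $z\to+\infty$. Since $\mathcal Q$ is bounded, it vanishes, and so do $\tilde u$ and $\Phi$.
\end{proof}

Thus the threshold $\bar F=2$ in Theorem \ref{t:disc} cannot be lowered.

\subsection{Existence}

\begin{theorem}\label{t:hopf}
Assume that $\bar F<2$ and that the wave is spectrally unstable. Let $\omega_*=\sup\{\omega:\gamma(\omega)>0\}$, and fix $k\ge2$ and a neighborhood of $\omega_*$. For every sufficiently small $\rho>0$ there is a two-phase solution of class $C^{k-1}$ with $\Phi\equiv0$. In Lagrangian coordinates it has $\varphi=\bar\varphi$ and $\av U=c$, it is periodic in $t$ with frequency in the given neighborhood, and its $L^\infty$ distance to the convective wave is comparable to $\rho$.
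\end{theorem}

We assume neither transversality nor nonresonance at $\omega_*$. The proof combines a Galerkin approximation with a degree for the circle action, of the kind developed in \cite{IV}.

\begin{proof}
Since $\gamma$ has finitely many zeros, we can choose $\omega_-<\omega_*<\omega_+$, as close as we like, so that
\begin{equation}\label{cross}
\gamma(\omega_-)>0,\qquad\gamma(j\omega_-)<0\quad(j\ge2),\qquad\gamma(j\omega_+)<0\quad(j\ge1).
\end{equation}
Let $\omega\in[\omega_-,\omega_+]$ and $\theta=\omega t\in\R/2\pi\Z$. For $\Phi=0$, \eqref{char} reads
\[
u_z+\omega Ju_\theta=Mu+\mathcal N,\qquad\mathcal N=\mathcal G(z,u,0)+\omega(1-\bar a/a)Ju_\theta .
\]
We seek a solution with $u(Z,\theta)=u(0,\theta+\kappa)$ for some $\kappa\in\R/2\pi\Z$.

\emph{Step 1: truncation.} Let $\mathcal P_N$ be the space of real trigonometric polynomials $u=(r,q)$ of degree at most $N$ with $\av r=\av q=:u^0$. Let $\Pi_N$ be the projection on the modes $1\le|j|\le N$. For $\varsigma\in[0,1]$, consider on $\mathcal P_N$ the differential equation
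\begin{equation}\label{gal}
\tilde u_z+\omega J\tilde u_\theta=M\tilde u+\varsigma\,\Pi_N\mathcal N,\qquad u^0_z=(\sigma F-d)u^0+\varsigma\av{\mathcal N_2}.
\end{equation}
The principal part of $\mathcal N$ is diagonal. Product estimates and one integration by parts therefore give, for $u$ small in $H^k$,
\begin{equation}\label{moser}
|\av{\partial_\theta^ku\cdot\partial_\theta^k\mathcal N}|+|\av{\partial_\theta^ku\cdot J\partial_\theta^k\mathcal N}|+\|\partial_\theta^ku\|\,\|\partial_\theta^{k-1}\mathcal N\|\lesssim\|u\|_{H^k}\|\partial_\theta^ku\|^2 .
\end{equation}
All constants are independent of $N$. Take data with $\|\partial_\theta^ku(0)\|=\rho$ and $|u^0(0)|\le\rho$. By Gronwall's lemma, for small $\rho$ the solution exists on $[0,Z]$, with $|u^0|\lesssim\rho$ and $\rho\lesssim\|\partial_\theta^ku\|\lesssim\rho$. Define
\[
\mathcal F_\varsigma(u(0),\omega,\kappa)=u(Z,\cdot)-u(0,\cdot+\kappa)\in\mathcal P_N .
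\]
This map is continuous and commutes with shifts in $\theta$.

\emph{Step 2: estimates at zeros.} At a zero of $\mathcal F_\varsigma$, the function $u^0$ is periodic. Since $\int_0^Z(\sigma F-d)=I>0$, this gives $|u^0|\lesssim\rho^2$. So there is no zero with $|u^0(0)|=\rho$.

Next let $\mathcal Q=\sum_{j\ne0}j^{2k}\hat u_j^*H_{j\omega}\hat u_j$; at a zero, $\mathcal Q(Z)=\mathcal Q(0)$. If $\omega=\omega_\pm$, then by \eqref{cross} Lemma \ref{l:sym} applies to all the frequencies $j\omega$. From \eqref{sym} and \eqref{moser} we get $\mathcal Q'\le-\frac\eta2\|\partial_\theta^ku\|^2$, which is impossible. So there is no zero with $\omega=\omega_\pm$.

For general $\omega$, use Lemma \ref{l:sym} for large $|j|$ and $H_{j\omega}=\varpi J$ for the other $j$. Then $\mathcal Q'\le-\frac\eta2\|\partial_\theta^ku\|^2+O(\|\tilde u\|^2)$, and every zero satisfies
\begin{equation}\label{nontriv}
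\rho^2\lesssim\int_0^Z\|\tilde u\|^2\,dz .
\end{equation}

\emph{Step 3: degree.} The monodromy matrices of \eqref{ode} at $\lambda=ij\omega$ have simple eigenvalues, so we may diagonalize them continuously in $\omega$. This gives complex coordinates $A_1,\dots,A_n$, $n=2N$, for $\tilde u(0)$. A shift of $\theta$ by $\vartheta$ multiplies $A_l$ by $e^{ij_l\vartheta}$, where $1\le j_l\le N$. In these coordinates
\[
\mathcal F_0=\big((e^I-1)u^0,\ \Delta_1A_1,\dots,\Delta_nA_n\big),\qquad\Delta_l=\mu_l(\omega)-e^{ij_l\kappa},
\]
where $\mu_l$ is the corresponding multiplier.

For $\zeta$ in the unit sphere of $\mathbb C^n$ put $A_l=\mathsf t\,\zeta_l^{j_l}$, with $\mathsf t>0$ determined by $\|\partial_\theta^ku(0)\|=\rho$. By equivariance, $\mathcal F_\varsigma$ becomes a section of a vector bundle over
\[
\mathbb{CP}^{n-1}\times[-\rho,\rho]\times\mathcal A,\qquad\mathcal A=[\omega_-,\omega_+]\times\R/2\pi\Z .
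\]
The bundle is the sum of a trivial real line and $n$ complex line bundles. It is oriented, and its rank $2n+1$ is the dimension of the base. By Step 2 the section does not vanish on the boundary. Its algebraic number of zeros is therefore defined and independent of $\varsigma$.

To compute this number at $\varsigma=0$, perturb the $\Delta_l$ slightly so that their zeros in $\mathcal A$ are nondegenerate and distinct. A zero of the section then consists of $u^0=0$, a zero of some $\Delta_l$, and the $l$th coordinate point of $\mathbb{CP}^{n-1}$. Its index is that of the zero of $\Delta_l$ multiplied by $\prod_{l'\ne l}j_{l'}$. On a boundary circle of $\mathcal A$, the winding number of $\Delta_l$ is $j_l$ if $|\mu_l|<1$ and $0$ if $|\mu_l|>1$. By \eqref{cross}, the two winding numbers agree for every $l$ except the one with $j_l=1$ and $\mu_l=\mu(i\omega)$. The total is $\pm\prod_lj_l\ne0$. Hence $\mathcal F_1$ has a zero.

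\emph{Step 4: the limit.} The resulting solutions of \eqref{gal} are bounded in $H^k$ and Lipschitz in $z$ with values in $H^{k-1}$, uniformly in $N$. Along a subsequence the parameters $(\omega,\kappa)$ converge, and the solutions converge in $C^0([0,Z];C^{k-1})$. We extend the limit to all $z$ by $u(z+Z,\theta)=u(z,\theta+\kappa)$. It solves \eqref{char} except possibly for the mean of the first equation, so it solves \eqref{lag} by Lemma \ref{l:mass}. By the equation it is $C^{k-1}$.

By \eqref{nontriv} it is not stationary, so $U$ is not constant. Nor is $\bar\varphi$ constant: otherwise \eqref{profile} is a scalar autonomous equation and the wave is a uniform flow with $F<2$, which is stable. Lemma \ref{l:euler} applies with $T=2\pi/\omega$ and $t_*=(2\pi-\kappa)/\omega$, where $0\le\kappa<2\pi$.
\end{proof}

\begin{corollary}\label{c:alt}
Every spectrally unstable periodic convective wave with $\bar\varphi$ not constant is a uniform limit, in Lagrangian coordinates, of two-phase solutions with bounded periods in $t$. No strongly spectrally stable wave with $\bar F\ne2$ is such a limit.
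\end{corollary}

\begin{proof}
For $\bar F\ne2$ this follows from Theorems \ref{t:spec}, \ref{t:disc}, \ref{t:rigid} and \ref{t:hopf}. Suppose $\bar F=2$ and $\gamma(\omega_0)>0$ for some $\omega_0>0$. For small $\mathsf p>0$, the waves of Remark \ref{r:shift} have $\bar F\ne2$ by analyticity, and still $\gamma(\omega_0)>0$. Apply Theorem \ref{t:disc} or \ref{t:hopf} to them, noting in the second case that $\omega_*\ge\omega_0$.
\end{proof}

\section{Two-phase solutions as attractors}\label{s:attr}

\subsection{The periodic problem}

We turn to solutions of \eqref{lag} that are $\ell$-periodic in $y$ and have one shock per period. In this section $s$ denotes the position of the shock in mass coordinates, and we use it as the time variable. Put $\xi=y-s\in[0,\ell]$. The left state of the shock is at $\xi=\ell$ and the right state at $\xi=0$. Since $\partial_t=m(\partial_s-\partial_\xi)$, system \eqref{smooth} for $W=(p,U,\Phi)$ becomes
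\begin{equation}\label{per}
W_s+AW_\xi=\frac1m\begin{pmatrix}-a^2\tau_S\nu\Phi\\ G\\-\nu\Phi\end{pmatrix},\qquad A=\frac1m\begin{pmatrix}0&a^2&0\\1&0&0\\0&0&0\end{pmatrix}-\mathrm{Id}.
\end{equation}
Here $m=[p]/[U]$, and the other two relations in \eqref{rh} are boundary conditions. The bottom enstrophy $\varphi(s+\xi)$ acts as a forcing of period $\ell$ in $s$. The Eulerian wavelength $X=\int_0^\ell\tau\,d\xi$ is conserved.

By a \emph{roll wave} we mean a stationary solution $\ul W\in C^3([0,\ell])$ for a constant $\varphi=\varphi_0$, with $\ul\Phi>0$ and an admissible shock, such that $\ul a-\ul m$ has a single zero $\xi_0$ and this zero is simple. The eigenvalues of $\ul A$ are
\[
\lambda_1=\ul a/\ul m-1,\qquad\lambda_2=-1,\qquad\lambda_3=-\ul a/\ul m-1 .
\]
The first field leaves $[0,\ell]$ at both ends, and the other two enter at $\xi=\ell$. We mark variations with dots and use the components
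\[
v_1=\dot p/\ul a+\dot U,\qquad v_2=\dot\Phi,\qquad v_3=\dot p/\ul a-\dot U .
\]
At fixed $\varphi$ the linearized system has the form
\begin{equation}\label{linper}
\partial_sv_i+\lambda_i\partial_\xi v_i=\sum_nE_{in}(\xi)v_n+E_i(\xi)\,\dot m,
\end{equation}
where $\dot m$ is a linear form in the traces of $v$. We abbreviate it as $v_s+\ul Av_\xi=\mathcal Ev$. We write $\mathcal Bv=0$ for the linearized boundary conditions and $\mathcal Lv$ for the linearized wavelength, which is conserved.

\begin{definition}\label{d:stable}
A roll wave is \emph{strictly stable} with respect to coperiodic perturbations if the following hold.
\begin{enumerate}
\item[(H1)] $E_{11}(\xi_0)<\lambda_1'(\xi_0)$. The conditions $\mathcal Bv=0$ can be solved as
\[
(v_2,v_3)(\ell)=\mathsf R\,(v_2,v_3)(0)+\mathsf R'\,\big(v_1(0),v_1(\ell)\big),
\]
and the matrix with entries $|\mathsf R_{in}|\exp\int_0^\ell E_{nn}/|\lambda_n|$, $i,n\in\{2,3\}$, has spectral radius less than $1$.
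\item[(H2)] The linearized problem has no solution $e^{\lambda s}v(\xi)$ with $\Re\lambda\ge0$, $v\ne0$ Lipschitz and $\mathcal Lv=0$.
\end{enumerate}
\end{definition}

Condition (H1) is a maximum-norm version of the high-frequency conditions in \cite{JNRYZ,RZ}. No translational mode has to be exempted in (H2), since our choice of time variable removes it. The following result is proved in Appendix \ref{a:short}.

\begin{proposition}\label{p:short}
For any uniform flow with $F>2$, the solutions of Theorem \ref{t:disc} with $k=4$ and $\eps$ small are strictly stable roll waves.
\end{proposition}

We call data $(W_0,\varphi)$ \emph{compatible} if the boundary conditions and their first derivatives in $s$, computed from \eqref{per}, hold at $s=0$. By (H1) and the implicit function theorem, data near a roll wave can be made compatible by adjusting the two incoming components and their slopes at $\xi=\ell$.

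\begin{theorem}\label{t:attr}
Let $\ul W$ be a strictly stable roll wave, of wavelength $\ul X$. There are $\delta,\eta>0$ with the following property. Let $\varphi$ be $\ell$-periodic, and let $(W_0,\varphi)$ be compatible and within $\delta$ of $(\ul W,\varphi_0)$ in $W^{2,\infty}$. Then \eqref{per} has a global solution $W$ with these data, which stays within $O(\delta)$ of $\ul W$ in $W^{2,\infty}$, and
\[
\|W(s)-W_*(s)\|_{W^{1,\infty}}\lesssim\delta e^{-\eta s}.
\]
The limit $W_*$ is an $\ell$-periodic solution in $s$ which depends only on $\varphi$ and $X$, and
\[
\|W_*(s)-\ul W\|_{W^{2,\infty}}\lesssim\iota:=\|\varphi-\varphi_0\|_{W^{2,\infty}}+|X-\ul X| .
\]
If $\varphi$ is not constant, $W_*$ is a two-phase solution.
\end{theorem}

Physical time and the Eulerian position of the shock are integrals in $s$ of functions of the traces. In the original variables the convergence therefore holds up to a translation in $(t,x)$.

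\subsection{Linear estimates}

We need decay that survives a perturbation of the principal part. On $[0,s_1]\times[0,\ell]$ consider
\begin{equation}\label{ibvp}
v_s+A(s,\xi)v_\xi=\mathcal Ev+f,\qquad\mathcal Bv=f_0 .
\end{equation}
Let $\|\cdot\|_j$ be the $W^{j,\infty}$ norm on this rectangle and $|\cdot|_j$ the $W^{j,\infty}$ norm in $\xi$ alone. Take $j\in\{1,2\}$ and put $N=\|f\|_j+\|f_0\|_j$.

If $\|A-\ul A\|_2$ is small, the system is strictly hyperbolic, the boundary is noncharacteristic, and $\mathcal B$ prescribes the incoming components. We use the following classical consequence of integration along characteristics (see \cite{LY}). For $W^{j,\infty}$ data that satisfy the boundary conditions at $s=0$ to order $j-1$, there is a unique $W^{j,\infty}$ solution, and $\|v\|_0\le C_{s_1}(|v(0)|_0+N)$. The trace term in $\mathcal E$ is a bounded perturbation in these norms.

\begin{lemma}\label{l:decay}
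For a strictly stable roll wave there are $s_1,\delta_1,C_1>0$ such that, if $\|A-\ul A\|_2\le\delta_1$ and $j\in\{1,2\}$, every $W^{j,\infty}$ solution of \eqref{ibvp} satisfies
\[
\|v\|_j\le C_1\big(|v(0)|_j+N\big),\qquad|v(s_1)|_j\le\tfrac14|v(0)|_j+C_1\big(N+\sup|\mathcal Lv|\big).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: damping.} Let $l_i$ be the left eigenvectors of $A$, chosen close to those of $\ul A$, and let $\mathsf D_i$ be the derivatives along its characteristics. Put $\mathcal Z=\delta_1|v|_j+|v|_{j-1}+N$. Differentiation of \eqref{ibvp} in $\xi$ gives
\begin{align*}
\mathsf D_i(l_i\partial_\xi^jv)&=(E_{ii}-j\lambda_i')\,l_i\partial_\xi^jv+\sum_{n\ne i}c_{in}(\xi)\,l_n\partial_\xi^jv+O(\mathcal Z),\\
\mathsf D_i(l_n\partial_\xi^{j-1}v)&=(\lambda_i-\lambda_n)\,l_n\partial_\xi^jv+O(\mathcal Z),
\end{align*}
with $C^1$ coefficients $c_{in}$. These identities hold in distributions, hence along almost every characteristic. The trace term is part of $O(\mathcal Z)$. It follows that
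\[
\zeta_i=l_i\partial_\xi^jv-\sum_{n\ne i}\frac{c_{in}}{\lambda_i-\lambda_n}\,l_n\partial_\xi^{j-1}v\qquad\text{satisfies}\qquad\mathsf D_i\zeta_i=(E_{ii}-j\lambda_i')\zeta_i+O(\mathcal Z).
\]
Differentiate the boundary conditions $j$ times in $s$, and use $\partial_s^jv=(-A)^j\partial_\xi^jv+O(\mathcal Z)$. For $i=2,3$ this gives
\[
(|\lambda_i|^j\zeta_i)(\ell)=\sum_{n=2,3}\mathsf R_{in}(|\lambda_n|^j\zeta_n)(0)+O\big(|\zeta_1(0)|+|\zeta_1(\ell)|+\mathcal Z\big).
\]

Introduce the weights
\[
\varpi_1=d_1e^{-d_0(\xi-\xi_0)^2},\qquad\varpi_i=d_i|\lambda_i|^j\exp\Big(-\int_\xi^\ell\frac{E_{ii}+2\eta_0}{|\lambda_i|}\Big)\quad(i=2,3).
\]
Along its characteristic, $\varpi_i\zeta_i$ grows at the rate $E_{ii}-j\lambda_i'+\lambda_i\varpi_i'/\varpi_i$, up to an error $O(\mathcal Z)$. For $i=2,3$ this rate is $-2\eta_0$. For $i=1$ it is at most $-2\eta_0$ if $\eta_0$ is small and $d_0$ is large, by (H1) and the fact that $(\xi-\xi_0)\lambda_1>0$ for $\xi\ne\xi_0$. By (H1) and the Perron--Frobenius theorem, for small $\eta_0$ we can choose $d_2,d_3>0$, and then $d_1$ large, with the following effect. Each incoming value $|\varpi_i\zeta_i|(\ell)$ is at most $\vartheta$ times the largest outgoing one, plus $O(\mathcal Z)$, where $\vartheta<1$.

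Let $0<\eta\le\eta_0$, and let $\mathcal M$ be the supremum of $e^{\eta s}|\varpi_i\zeta_i|$ over $i$ and over the rectangle. Following each characteristic back to $s=0$ or to $\xi=\ell$, we get
\[
\mathcal M\le\vartheta\mathcal M+O\big(|v(0)|_j+\sup e^{\eta s}\mathcal Z\big).
\]
We absorb $\delta_1|v|_j$, and for $j=2$ we interpolate $|v|_1$ between $|v|_0$ and $|v|_2$. The result is
\begin{equation}\label{damp}
\sup_{s\le s_1}e^{\eta s}|v(s)|_j\lesssim|v(0)|_j+\sup_{s\le s_1}e^{\eta s}\big(|v(s)|_0+N\big),
\end{equation}
with a constant independent of $s_1$. Together with the bound on $\|v\|_0$ and the equation, this gives the first estimate for any $s_1$.

\emph{Step 2: the unperturbed problem.} Let $\mathcal T(s)$ be the semigroup of \eqref{linper} on complex Lipschitz functions with $\mathcal Bv=0$ and $\mathcal Lv=0$. By \eqref{damp},
\[
|\mathcal T(n)v|_1\le r_n|v|_1+R_n|v|_0,\qquad r_n\lesssim e^{-\eta_0n}.
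\]
The unit ball of this space is compact for $|\cdot|_0$. Under these conditions, Hennion's theorem \cite{He} states that the essential spectral radius of $\mathcal T(1)$ is at most $\liminf r_n^{1/n}<1$. If its spectral radius were at least $1$, it would have an eigenvalue of modulus at least $1$ with a finite-dimensional eigenspace. The semigroup acts continuously on that space, and this would produce a solution excluded by (H2). Hence $|\mathcal T(s)v|_1\lesssim e^{-\eta s}|v|_1$ for some $\eta\in(0,\eta_0]$.

\emph{Step 3: compactness.} Fix $s_1$, and suppose that the second estimate fails for every choice of $\delta_1$ and $C_1$. Then there are solutions $v^n$ such that $|v^n(0)|_j\le1$ and $|v^n(s_1)|_j>\frac14$, while $\|A^n-\ul A\|_2$, $N^n$ and $\sup|\mathcal Lv^n|$ tend to $0$. By the first estimate, a subsequence converges uniformly to an orbit $\mathcal T(s)v_0$ with $|v_0|_1\le1$. By Step 2 and \eqref{damp}, $\limsup|v^n(s_1)|_j\lesssim e^{-\eta s_1}$, with a constant independent of $s_1$. This is a contradiction if $s_1$ is large.
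\end{proof}

\subsection{Nonlinear convergence}

\begin{proof}[Proof of Theorem \ref{t:attr}]
The perturbation $v=W-\ul W$ solves \eqref{ibvp}, where $A$, $f$ and $f_0$ are smooth functions of $v$, its traces and $\varphi$. For small $v$ and $\hat v$,
\begin{equation}\label{quad}
\begin{gathered}
\|A(v)-\ul A\|_2\lesssim\|v\|_2+\iota,\qquad\|(f,f_0)(v)\|_2\lesssim\|v\|_2^2+\iota,\\
\|(f,f_0)(v)-(f,f_0)(\hat v)\|_1\lesssim\big(\|v\|_2+\|\hat v\|_2+\iota\big)\|v-\hat v\|_1,
\end{gathered}
\end{equation}
and $\|A(v)-A(\hat v)\|_1\lesssim\|v-\hat v\|_1$. Note that $\iota\lesssim\delta$.

Let $v_0=W_0-\ul W$, and let $v_0^{(1)}$ be the value of $v_s(0)$ given by the equation. Consider the functions on $[0,s_1]\times[0,\ell]$ with these Cauchy data and with $\|v\|_2$ at most a large fixed multiple of $\delta$. One such function is $v_0(\xi)+\int_0^sv_0^{(1)}(\xi+s')\,ds'$, for a Lipschitz extension of $v_0^{(1)}$. Freezing $A,f,f_0$ at any of them gives a compatible linear problem. By \eqref{quad} and the first estimate of Lemma \ref{l:decay}, its solution map preserves this set and is a contraction for $\|\cdot\|_1$. So the solution exists on $[0,s_1]$, and $\|v\|_2\lesssim|v_0|_2+\iota$.

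Conservation of $X$ gives $|\mathcal Lv|\lesssim|v|_0^2+\iota$. For small $\delta$, the second estimate of Lemma \ref{l:decay} then yields
\[
|v(s_1)|_2\le\tfrac12|v(0)|_2+O(\iota).
\]
The data at $s_1$ are again compatible, so we can iterate. The solution is global, and $|v(s)|_2\lesssim2^{-s/s_1}\delta+\iota$.

Let $\hat v$ be another solution of size $O(\delta)$ in $W^{2,\infty}$, with the same $\varphi$ and $X$. The difference $v-\hat v$ solves \eqref{ibvp} with matrix $A(v)$ and with the additional source $(A(\hat v)-A(v))\hat v_\xi$. For this problem and $j=1$ we have $N+\sup|\mathcal L(v-\hat v)|\lesssim\delta\|v-\hat v\|_1$. By Lemma \ref{l:decay},
\begin{equation}\label{contr}
|(v-\hat v)(s)|_1\lesssim2^{-s/s_1}|(v-\hat v)(0)|_1 .
\end{equation}

The problem is $\ell$-periodic in $s$, so we may take $\hat v=v(\cdot+\ell)$. Hence $W(\cdot+n\ell)$ converges at an exponential rate to an $\ell$-periodic solution $W_*$, which is within $O(\iota)$ of $\ul W$ in $W^{2,\infty}$. By \eqref{contr} it depends only on $\varphi$ and $X$. In the variables $(t,y)$ it has period $\ell$ in $y$ and period $T=\int_0^\ell ds/m$ in $t$. Its velocity jumps at the shock. If $\varphi$ is not constant, Lemma \ref{l:euler} applies with $t_*=T$.
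\end{proof}

\section{Discussion and open problems}\label{s:open}

For uniform flow, the single condition $F>2$ governs both instability and the existence of discontinuous roll waves. Over a periodic convective wave these two roles separate. The mean Froude number decides whether short discontinuous roll waves exist. The gain decides stability, and with it the bifurcation of roll waves of either kind (Corollary \ref{c:alt}). In addition, Theorem \ref{t:attr} and Proposition \ref{p:short} show that solutions of (RG) with periodic boundary conditions need not approach traveling waves. Near a strictly stable roll wave they do so only if the bottom enstrophy is exactly constant.

Several questions remain. In Theorems \ref{t:disc} and \ref{t:hopf} the convective wave is arbitrary but the roll wave is small, while in Theorem \ref{t:attr} it is the other way round. We do not treat two large components, and we do not claim that the particular orbit computed in \cite{RYZ} is one of ours. We have verified (H1) and (H2) only for short roll waves. For longer ones they could be tested by the Evans function methods of \cite{JNRYZ}.

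Our nonlinear stability result concerns coperiodic perturbations. The computations for (SV) in \cite{JNRYZ} suggest that short roll waves are unstable on the whole line, and we have no result on the stability of the smooth roll waves. Among the linear questions, we do not know whether $F<2$ at every point implies stability of a periodic convective wave. Stable waves with $\bar F=2$, and convective waves with jumps, are also left open.

\appendix

\section{Stability of short roll waves}\label{a:short}

We prove Proposition \ref{p:short}. For a uniform flow, $\alpha$, $\beta$ and $\sigma$ are positive constants and $w=\alpha/\Gamma$. The solution of Theorem \ref{t:disc} does not depend on $z$, so it is a traveling wave, with $\ell=\ul m\eps$ and $\theta=1-\xi/\ell$. As functions of $\theta$, in $W^{3,\infty}$,
\begin{equation}\label{exp}
\begin{gathered}
\ul a/\ul m=1+\eps\alpha(\tfrac12-\theta)+O(\eps^2),\qquad\ul p_\xi=\alpha/a_p+O(\eps),\\
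\ul U_\xi=\ul p_\xi/\ul a+O(\eps),\qquad\ul\Phi_\xi=O(\eps).
\end{gathered}
\end{equation}
In particular it is a roll wave in the sense of Section \ref{s:attr}.

\subsection{Linearized equations}

With $\mathsf D_\pm=m\partial_s+(\pm a-m)\partial_\xi$, the first two equations of \eqref{per} are equivalent to
\[
a^{-1}\mathsf D_\pm p\pm\mathsf D_\pm U=\pm G-a\tau_S\nu\Phi .
\]
The left side linearizes to
\[
\ul{\mathsf D}_\pm\big(\dot p/\ul a\pm\dot U\big)+\frac{a_S}{\ul a^2}\big(\dot p\,\ul{\mathsf D}_\pm\ul\Phi-\dot\Phi\,\ul{\mathsf D}_\pm\ul p\big)+(\pm\dot a-\dot m)\big(\ul p_\xi/\ul a\pm\ul U_\xi\big),
\]
where $\dot a=\frac12a_p\ul a\,(v_1+v_3)+a_Sv_2$. At the uniform flow, $\dot G$ is $\alpha v_1+\beta v_3$ plus a multiple of $v_2$. Use \eqref{exp} and $\beta-\alpha=2\sigma$, and take $t=s/\ul m$ as time. Then \eqref{linper} becomes
\begin{equation}\label{short}
\begin{aligned}
\partial_tv_1+b\,\partial_\theta v_1&=2\sigma v_3+c_1v_2+c_0\dot m+O(\eps),\\
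\partial_tv_2+\eps^{-1}\partial_\theta v_2&=-\bar\nu v_2+O(\eps),\\
\partial_tv_3+\eps^{-1}B\,\partial_\theta v_3&=-\beta v_3-\alpha v_1+c_3v_2+O(\eps).
\end{aligned}
\end{equation}
Here $b=\alpha(\theta-\frac12)+O(\eps)$, $B=2+O(\eps)$, and the $c_i$ are constants. The remainders are linear in $v$ and $\dot m$, with coefficients that are $O(\eps)$ in $W^{1,\infty}$. Linearizing \eqref{weak} gives, in terms of the traces,
\begin{equation}\label{shortbc}
[v_2]=O(\eps^2|v|),\qquad[v_3]=O(\eps|v_2|+\eps^2|v|),\qquad\dot m=O(|v_1+v_3|+|v_2|).
\end{equation}

\subsection{High frequencies}

By \eqref{short} and \eqref{exp}, $\ul mE_{11}=O(\eps)$ and $\ul m\lambda_1'=\alpha+O(\eps)$. By \eqref{shortbc}, the boundary conditions can be solved for the incoming components, and the matrix in (H1) is
\[
\begin{pmatrix}1-\bar\nu\eps&0\\O(\eps)&1-\frac12\beta\eps\end{pmatrix}+O(\eps^2).
\]
A diagonal conjugation makes both off-diagonal entries $O(\eps^{3/2})$. So the spectral radius is less than $1$, and (H1) holds for small $\eps$.

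\subsection{Eigenvalues}

Suppose that (H2) fails along a sequence $\eps\to0$. Let $e^{\lambda t}v(\theta)$ be a corresponding solution, with $\Re\lambda\ge0$ and $|v|_0=1$. Integrating the last two equations of \eqref{short} from $\theta=0$ and using \eqref{shortbc}, we get
\[
|v_2|_0\lesssim\eps,\qquad|v_3|_0\lesssim|v_1|_0+\eps .
\]
Hence $|v_1|_0$ is bounded below. The same two equations give $|v_2'|_0+|v_3'|_0\lesssim\eps(1+|\lambda|)$. Differentiating the first equation, we find
\[
(\lambda+b')v_1'+b\,v_1''=O\big(\eps(1+|\lambda|)+\eps|v_1'|_0\big).
\]
The backward flow of $b$ preserves $[0,1]$, and $\Re\lambda+b'\ge\alpha/2$. Since $v_1'$ is bounded, integration along this flow gives $|v_1'|_0\lesssim\eps(1+|\lambda|)$. The first equation of \eqref{short} now shows that $|\lambda|\lesssim1+\eps|\lambda|$, so $\lambda$ is bounded.

Along a subsequence, $\lambda$ therefore converges, and $v$ converges in $W^{1,\infty}$ to a constant $(v_1,0,v_3)$ with $v_1\ne0$. The constraint $\mathcal Lv=0$ gives $v_1+v_3=0$ in the limit, and so $\dot m\to0$ by \eqref{shortbc}. The first equation of \eqref{short} becomes $\lambda v_1=-2\sigma v_1$. This contradicts $\Re\lambda\ge0$, and (H2) follows. \qed

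\end{document}
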